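\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[Weighted inequalities by substitution]{Weighted Super Poincar\'e and logarithmic Sobolev inequalities by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with the same hypotheses and constants, of the theorem of Cattiaux, Guillin and Wu that derives a Super weighted Poincar\'e inequality from a Lyapunov condition. Their weighted logarithmic Sobolev inequalities for Cauchy and exponential measures are obtained from Gross's inequality by a change of variables. We also find the optimal constant for Cauchy measures in dimension $n\ge2$, for an equivalent weight.
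\end{abstract}

\maketitle

\section{Introduction}

Cattiaux, Guillin and Wu \cite[Th.~2.1]{CGW} proved that a Lyapunov condition $LW\le-\phi(W)+b\one_A$, together with a local inequality, implies a Super weighted Poincar\'e inequality
$$\int f^2d\mu\le s\int\omega\,\Gamma(f)\,d\mu+\beta_\omega(s)\Big(\int|f|\,d\mu\Big)^2,\qquad s>0,$$
with explicit $\omega$ and $\beta_\omega$. This is a weighted form of an inequality of Wang \cite{Wang}. Their main application concerns the Cauchy measures $d\nu_\beta=Z^{-1}(1+|x|^2)^{-\beta}dx$ on $\R^n$, $\beta>n/2$. Writing $\Ent_\mu(F)=\mu(F\log F)-\mu(F)\log\mu(F)$, it reads
\begin{equation}\label{cauchy}
\Ent_{\nu_\beta}(f^2)\le C(\beta,n)\int|\nabla f|^2(1+|x|^2)\log(e+|x|^2)\,d\nu_\beta ,
\end{equation}
and improves the weight $(1+|x|^2)^2$ of Bobkov and Ledoux \cite{BL}.

The aim of this note is to simplify the proofs of both results. We proceed as follows.
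\begin{enumerate}
\item For the theorem, we replace $W$ by $U=(\phi/\psi)(W)$, where $\psi$ is the free function of the statement, and write $f=Ug$. The Leibniz rule and one integration by parts then suffice. The nonlinear Hardy lemma \cite[Lemma~2.5]{CGW}, with its use of the Cauchy--Schwarz and Young inequalities, is no longer needed, and the tail estimates become one pointwise bound.
\item For \eqref{cauchy}, we write down a map that makes $\nu_\beta$ comparable to a Gaussian measure. This replaces the Lyapunov function, the local inequality on balls, the slicing argument, the weighted Poincar\'e inequality and the tightening step of \cite{CGW}.
\item With more careful changes of variables, we compute the optimal constant for $n\ge2$. This part is not used in the first two.
\end{enumerate}
The original proof of the theorem was not long, and its lemma rests on the positivity of the same square as our proof. The saving in (1) comes from finding the variable in which the problem is linear. The proof in (2) is different in kind from the original one.

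The substitution $f=Ug$ is the classical ground state substitution, or Picone identity; see \cite{AH}, and \cite{Tyagi} for a nonlinear version. Bakry, Barthe, Cattiaux and Guillin \cite{BBCG} used this identity with $U=W$ for linear Lyapunov conditions. The Hardy lemma mentioned above comes from \cite{CGGR}, and the use of an exhausting family of sets from \cite{CGWW}. Later variants of the theorem appear in \cite{BGW,CGMZ}.

Inequalities of the type \eqref{cauchy} were also obtained by Hebisch and Zegarli\'nski \cite{HZ}, by Zhang, Qian and Liu \cite{ZQL} on the line, and by Huguet \cite{Hug} with explicit constants. The idea of producing a weight by a change of variables is known: for Poincar\'e inequalities see Gozlan \cite{Goz} and, for radial maps, \cite{CGGR}. Results of \cite{CGW} are numbered as in the arXiv version.

\section{Results and examples}

\subsection{From a Lyapunov condition to a Super weighted Poincar\'e inequality}

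We keep the framework of \cite{CGW}. Thus $\mu$ is a probability measure on a Polish space $E$, and $L$ is a $\mu$-symmetric diffusion generator with carr\'e du champ $\Gamma$ and algebra of bounded test functions $\mathcal A$. The form $\Gamma$ is bilinear and symmetric, $\Gamma(f):=\Gamma(f,f)\ge0$, and
\begin{gather*}
\Gamma(uv,w)=u\,\Gamma(v,w)+v\,\Gamma(u,w),\qquad \Gamma(h(u),v)=h'(u)\,\Gamma(u,v),\\
\int\Gamma(u,v)\,d\mu=-\int v\,Lu\,d\mu .
\end{gather*}
The model case is $E=\R^n$, $d\mu=p\,dx$, $L=\Delta+\nabla\log p\cdot\nabla$ and $\Gamma(f)=|\nabla f|^2$.

Let $(A_r)_{r\ge0}$ be an increasing family of sets with union $E$, and let $\phi$ be positive, increasing and $C^1$ on $\R^+$. The Lyapunov condition asks for $W\ge1$, $b\ge0$ and $r_0>0$ such that
\begin{equation}\label{lyap}
LW\le-\phi(W)+b\,\one_{A_{r_0}} .
\end{equation}
As in \cite{CGW}, $W$ is supposed regular enough for the three rules above to apply (see Remark~\ref{reg}). The local Super Poincar\'e inequality asks that, for all $r$, all $s>0$ and all $f\in\mathcal A$,
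\begin{equation}\label{loc}
\int_{A_r}f^2d\mu\le s\int\Gamma(f)\,d\mu+\beta_{loc}(r,s)\Big(\int_{A_r}|f|\,d\mu\Big)^2 .
\end{equation}

\begin{theorem}[Cattiaux--Guillin--Wu]\label{main}
Assume \eqref{lyap} and \eqref{loc}. Let $\psi:[1,\infty)\to[1,\infty)$ be increasing, and suppose that $0<(\phi/\psi)'(W)\le1$ and that $G(r):=1/\inf_{A_r^c}\psi(W)$ tends to $0$ as $r\to\infty$. Put
$$\omega=\frac1{(\phi/\psi)'(W)},\qquad c_{r_0}=1+b\,G(r_0)\sup_{A_{r_0}}\frac{\psi}{\phi}(W).$$
Then for every $s>0$, every $r\ge r_0$ with $G(r)\le s$, and every $f\in\mathcal A$,
\begin{equation}\label{result}
\int f^2d\mu\le2s\int\omega\,\Gamma(f)\,d\mu+c_{r_0}\,\beta_{loc}\Big(r,\frac s{c_{r_0}}\Big)\Big(\int|f|\,d\mu\Big)^2 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{CGW} the radius is written $r=G^{-1}(s)$, and the proof there uses exactly the two properties $r\ge r_0$ and $G(r)\le s$. The printed definition $\inf\{t>0;\,G(t)>s\}$ is a misprint: $G$ is non-increasing, so it equals $0$ for small $s$. With $G^{-1}(s)=\inf\{t\ge r_0;\,G(t)\le s\}$, one may take $r=G^{-1}(s)$ in \eqref{result} whenever the infimum is attained or $\beta_{loc}$ is right-continuous in $r$. Otherwise any larger $r$ will do. As in \cite{CGW}, $c_{r_0}$ is understood to be finite.
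\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U=(\phi/\psi)(W)>0$. The chain rule gives $\omega\,\Gamma(U,\cdot)=\Gamma(W,\cdot)$. Writing $f=Ug$, the Leibniz rule therefore gives
\begin{equation}\label{one}
\omega\,\Gamma(f)=\omega\,U^2\,\Gamma(g)+\omega\,\Gamma(U,Ug^2)\ \ge\ \Gamma(W,f^2/U).
\end{equation}
By \eqref{lyap}, $-G(r)LW/U$ is at least $G(r)\psi(W)\ge1$ outside $A_r$, and at least $-b\,G(r_0)\one_{A_{r_0}}/U\ge1-c_{r_0}$ on $A_r$. That is,
\begin{equation}\label{two}
1\le c_{r_0}\one_{A_r}-G(r)\,LW/U .
\end{equation}
Multiply \eqref{two} by $f^2$, integrate by parts, and use \eqref{one} and $G(r)\le s$:
$$\int f^2d\mu\le c_{r_0}\int_{A_r}f^2d\mu+s\int\omega\,\Gamma(f)\,d\mu .$$
Since $\omega\ge1$, inequality \eqref{loc} with parameter $s/c_{r_0}$ yields \eqref{result}.
\end{proof}

\begin{remark}
The identity $\omega\,\Gamma(U,\cdot)=\Gamma(W,\cdot)$ explains the weight. It says that $L^\omega U=LW$, where $L^\omega$ is the generator of the form $\int\omega\,\Gamma(f)\,d\mu$. So the nonlinear condition \eqref{lyap} is the same as
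$$L^\omega U\le-\psi(W)\,U+b\,\one_{A_{r_0}},$$
a linear Lyapunov condition for the weighted generator, of the kind used in \cite{CGMZ}.
\end{remark}

\begin{remark}\label{reg}
In the model case, with $p>0$ and $\psi$ of class $C^1$ and bounded sets $A_r$, it is enough that $W$ be $C^2$ and that $f$ be $C^1$ and bounded. Indeed the sets $\{W\le N\}$ are then bounded, because $G\to0$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,N]$ and to $0$ on $[N+1,\infty)$. Multiply \eqref{two} by the compactly supported function $\chi(W)f^2$ instead of $f^2$. Since $\chi'\le0$,
$$\Gamma\big(W,\chi(W)f^2/U\big)\le\chi(W)\,\Gamma(W,f^2/U)\le\omega\,\Gamma(f),$$
and it remains to let $N\to\infty$.
\end{remark}

\subsection{Weighted logarithmic Sobolev inequalities by change of variables}

From now on, test functions are smooth and bounded on $\R^n$. The only result we quote in this section is Gross's inequality \cite{Gross}: if $\gamma_\alpha$ is the probability measure with density proportional to $e^{-\alpha|y|^2}$, then
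\begin{equation}\label{gross}
\Ent_{\gamma_\alpha}(g^2)\le\frac1\alpha\int|\nabla g|^2d\gamma_\alpha .
\end{equation}

Given a smooth non-decreasing function $\lambda:[0,\infty)\to(0,\infty)$, we write
$$u=|y|^2,\qquad T(y)=\lambda(u)\,y,\qquad J=1+2u\,\lambda'(u)/\lambda(u).$$
The matrix $DT=\lambda I+2\lambda'\,y\otimes y$ has eigenvalue $\lambda$ with multiplicity $n-1$, and eigenvalue $\lambda J\ge\lambda$. So $T$, which increases to infinity along each ray, is a diffeomorphism of $\R^n$, with $\det DT=\lambda^nJ$ and $\|DT\|=\lambda J$.

\begin{lemma}\label{change}
Let $d\mu=p\,dx$ be a probability measure. Suppose that, for some positive constants $\alpha,k_1,k_2$,
$$k_1e^{-\alpha u}\le p(T(y))\,\lambda^nJ\le k_2e^{-\alpha u}\qquad(y\in\R^n),$$
and define $\omega$ by $\omega(T(y))=\lambda^2J^2$. Then
$$\Ent_\mu(f^2)\le\frac{k_2}{k_1\alpha}\int|\nabla f|^2\omega\,d\mu .$$
\end{lemma}

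\begin{proof}
This is the argument of Holley and Stroock \cite{HS}. Let $g=f\circ T$, and let $\tilde\mu$ be the image of $\mu$ under $T^{-1}$, whose density is $p(T(y))\lambda^nJ$. We have
$$\Ent_\mu(f^2)=\Ent_{\tilde\mu}(g^2)=\inf_{t>0}\int\big(g^2\log(g^2/t)-g^2+t\big)\,d\tilde\mu ,$$
and the integrand is non-negative. Hence both sides of \eqref{gross} are monotone in the measure, and \eqref{gross} passes to $\tilde\mu$ at the cost of the factor $k_2/k_1$. Finally $|\nabla g|\le\lambda J\,|\nabla f|\circ T$.
\end{proof}

\subsection{Examples}

We write $A\asymp B$ when $A/B$ stays between two positive constants depending only on $n$ and $\beta$. The next two statements are Corollaries 2.9 and 2.10 of \cite{CGW}.

\subsubsection{Cauchy measures}

\begin{corollary}
Inequality \eqref{cauchy} holds for all $n\ge1$ and all $\beta>n/2$.
\end{corollary}

\begin{proof}
Let $\alpha=2\beta-n$, $\theta=(1-\beta)/\alpha$ and $\lambda(u)=e^u(1+2|\theta|+u)^\theta$. Then $\frac12\le\lambda'/\lambda\le\frac32$, so that
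$$J\asymp1+u,\qquad 1+|T|^2=1+u\lambda^2\asymp(1+u)\lambda^2,\qquad\log(e+|T|^2)\asymp1+u .$$
It follows that
\begin{gather*}
(1+|T|^2)^{-\beta}\lambda^nJ\asymp(1+u)^{1-\beta}\lambda^{-\alpha}\asymp e^{-\alpha u},\\
\lambda^2J^2\asymp(1+|T|^2)\log(e+|T|^2),
\end{gather*}
and Lemma~\ref{change} applies.
\end{proof}

\subsubsection{The exponential measure}

\begin{corollary}
For $d\mu=Z^{-1}e^{-|x|}dx$ on $\R^n$,
$$\Ent_\mu(f^2)\le C(n)\int|\nabla f|^2(1+|x|)\,d\mu .$$
\end{corollary}

\begin{proof}
Let $\lambda(u)^2=1+u+n\log(1+u)$. Then $1\le J\le2$ and $\lambda^2\asymp1+u$, while $|T|=\sqrt u\,\lambda=u+\frac n2\log(1+u)+O(1)$. Hence $e^{-|T|}\lambda^nJ\asymp e^{-u}$ and $\lambda^2J^2\asymp1+|T|$, and Lemma~\ref{change} applies.
\end{proof}

\section{The optimal constant for Cauchy measures}

The best constant in \eqref{cauchy} is asked for in \cite[\S3.1.1]{CGW}. Huguet \cite{Hug} considered the equivalent weights $(1+|x|^2)(\kappa+\log(1+|x|^2))$, for which he proved the lower bound $2/(2\beta-n)$. He reached this bound for $n=1$, and twice this bound for $n\ge3$ and $\beta\le n-1$, in both cases with $\kappa$ depending on $\beta$. For $n=2$ his weight has a squared logarithm. The upper bound below, where $\kappa=1$, appears to be new.

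\begin{theorem}\label{sharp}
Let $n\ge2$, $\beta>n/2$ and $\Omega(x)=(1+|x|^2)\big(1+\log(1+|x|^2)\big)$. Then
$$\Ent_{\nu_\beta}(f^2)\le\frac2{2\beta-n}\int|\nabla f|^2\,\Omega\,d\nu_\beta ,$$
and the constant is optimal.
\end{theorem}

\begin{remark}
The weight in \eqref{cauchy} lies between $\Omega/2$ and $\Omega$. For $n\ge2$, the best constant in \eqref{cauchy} therefore lies between $2/(2\beta-n)$ and $4/(2\beta-n)$.
\end{remark}

For $n\ge3$ we follow Bobkov and Ledoux \cite{BL} in representing $\nu_\beta$ as a Gaussian vector multiplied by an independent scalar, and we change the inequality applied to the scalar. We use two more standard facts, both in \cite[Ch.~5]{BGL}. The first is the Bakry--\'Emery criterion \cite{BE}: a probability measure $\pi=e^{-\Phi}dz$ on $\R$ with $\Phi''\ge\rho>0$ satisfies $\Ent_\pi(g^2)\le\frac2\rho\int g'^2d\pi$. The second is the subadditivity of entropy:
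$$\Ent_{\pi_1\otimes\pi_2}(F)\le\int\Ent_{\pi_1}(F)\,d\pi_2+\int\Ent_{\pi_2}(F)\,d\pi_1 .$$

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $a=\beta-n/2$, so that the announced constant is $1/a$.

\smallskip
\emph{The case $n=2$.} Take $\lambda^2=(e^u-1)/u$. Then $1+|T|^2=e^u$ and $\lambda^2J=(u\lambda^2)'=e^u$, whence $(1+|T|^2)^{-\beta}\lambda^2J=e^{-au}$ exactly. Lemma~\ref{change} applies with $\alpha=a$ and $k_1=k_2$, and
$$\lambda^2J^2=e^u\Big(u+\frac u{e^u-1}\Big)\le e^u(u+1)=\Omega(T(y)).$$

\smallskip
\emph{The case $n\ge3$.} Let $m=\beta-1\ge a+\frac12$. Let $Y$ have law $\gamma_m$ on $\R^n$, and let $\xi$ be an independent real variable with density proportional to $e^{-V}$, where $V(\xi)=a\xi+me^{-\xi}$. Set $X=e^{\xi/2}Y$. The density of $(X,\xi)$ is proportional to
$$\exp\big(-\beta\xi-m(1+|x|^2)e^{-\xi}\big).$$
So $X$ has law $\nu_\beta$ and, given $X$, the variable $m(1+|X|^2)e^{-\xi}$ has the Gamma law with parameter $\beta$. In particular
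\begin{equation}\label{cond}
\E[e^\xi\mid X]=1+|X|^2 .
\end{equation}

We claim that, with $D(\xi)=\log(1+e^\xi)$,
\begin{equation}\label{scalar}
\Ent\big(g(\xi)^2\big)\le\frac4a\,\E\big[D(\xi)\,g'(\xi)^2\big].
\end{equation}
The variable $z=\int_0^\xi D^{-1/2}$ ranges over all of $\R$. Its density is proportional to $e^{-\Phi}$ with $\Phi=V-\frac12\log D$, and $\partial_z=\sqrt D\,\partial_\xi$. With primes denoting derivatives in $\xi$,
$$\partial_z^2\Phi=DV''+\frac{D'V'}2-\frac{D''}2+\frac{D'^2}{4D}.$$
Write $q=e^\xi$ and $\sigma=q/(1+q)$. Then $D'=\sigma$, $D''=\sigma/(1+q)$ and $\sigma\le D\le q$, so
$$(1+q)\Big(\partial_z^2\Phi-\frac a2\Big)=\frac{mD}\sigma-\frac{a+m}2-\frac\sigma2+\frac{q\sigma}{4D}\ \ge\ \frac{m-a}2-\frac\sigma4\ \ge\ 0 .$$
The Bakry--\'Emery criterion gives \eqref{scalar}.

Now apply subadditivity, \eqref{gross} and \eqref{scalar} to $(y,\xi)\mapsto f(e^{\xi/2}y)$:
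$$\Ent_{\nu_\beta}(f^2)\le\E\Big[\frac{e^\xi}m\,|\nabla f(X)|^2+\frac{D(\xi)}a\,\big(X\cdot\nabla f(X)\big)^2\Big].$$
By \eqref{cond} and Jensen's inequality, $\E[D(\xi)\mid X]\le\log(2+|X|^2)$. Since $m\ge a$,
$$\Ent_{\nu_\beta}(f^2)\le\frac1a\int|\nabla f|^2\big(1+|x|^2+|x|^2\log(2+|x|^2)\big)\,d\nu_\beta .$$
This weight is at most $\Omega$, because $t\log\frac{2+t}{1+t}\le\frac t{1+t}\le\log(1+t)$ for $t\ge0$.

\smallskip
\emph{Optimality.} This is Huguet's lower bound; we include a proof. Under $\nu_\beta$, the function $v=\log(1+|x|^2)$ has density $k(1-e^{-v})^{n/2-1}e^{-av}$ for some $k>0$, and $\Omega|\nabla v|^2=4(1-e^{-v})(1+v)$. Take $f=e^{av/2}\chi(v/N)$, where $\chi\not\equiv0$ is smooth and supported in $[1,2]$, and put $I=k\int w\,\chi(w)^2dw$. As $N\to\infty$,
$$\Ent_{\nu_\beta}(f^2)=aIN^2+O(N\log N),\qquad\int|\nabla f|^2\,\Omega\,d\nu_\beta=a^2IN^2+O(N).$$
The ratio tends to $1/a$.
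\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} W.~Allegretto and Y.~X. Huang. A Picone's identity for the $p$-Laplacian and applications. \emph{Nonlinear Anal.}, 32:819--830, 1998.

\bibitem{BBCG} D.~Bakry, F.~Barthe, P.~Cattiaux, and A.~Guillin. A simple proof of the Poincar\'e inequality for a large class of probability measures. \emph{Electron. Commun. Probab.}, 13:60--66, 2008.

\bibitem{BE} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BL} S.~G. Bobkov and M.~Ledoux. Weighted Poincar\'e-type inequalities for Cauchy and other convex measures. \emph{Ann. Probab.}, 37:403--427, 2009.

\bibitem{BGW} F.~Bolley, A.~Guillin, and X.~Wang. Non ultracontractive heat kernel bounds by Lyapunov conditions. arXiv:1311.2221, 2013.

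\bibitem{CGGR} P.~Cattiaux, N.~Gozlan, A.~Guillin, and C.~Roberto. Functional inequalities for heavy tailed distributions and application to isoperimetry. \emph{Electron. J. Probab.}, 15:346--385, 2010.

\bibitem{CGMZ} P.~Cattiaux, A.~Guillin, P.~Monmarch\'e, and C.~Zhang. Entropic multipliers method for Langevin diffusion and weighted log Sobolev inequalities. arXiv:1708.01058, 2017.

\bibitem{CGWW} P.~Cattiaux, A.~Guillin, F.-Y. Wang, and L.~Wu. Lyapunov conditions for super Poincar\'e inequalities. \emph{J. Funct. Anal.}, 256:1821--1841, 2009.

\bibitem{CGW} P.~Cattiaux, A.~Guillin, and L.-M. Wu. Some remarks on weighted logarithmic Sobolev inequality. arXiv:1005.3908, 2010.

\bibitem{Goz} N.~Gozlan. Poincar\'e inequalities and dimension free concentration of measure. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 46:708--739, 2010.

\bibitem{Gross} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.}, 97:1061--1083, 1975.

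\bibitem{HZ} W.~Hebisch and B.~Zegarli\'nski. Coercive inequalities on metric measure spaces. \emph{J. Funct. Anal.}, 258:814--851, 2010.

\bibitem{HS} R.~Holley and D.~Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Statist. Phys.}, 46:1159--1194, 1987.

\bibitem{Hug} B.~Huguet. Logarithmic Sobolev inequalities for generalised Cauchy measures. arXiv:2411.17239, 2024.

\bibitem{Tyagi} J.~Tyagi. A nonlinear Picone's identity and its applications. \emph{Appl. Math. Lett.}, 26:624--626, 2013.

\bibitem{Wang} F.-Y. Wang. Functional inequalities for empty essential spectrum. \emph{J. Funct. Anal.}, 170:219--245, 2000.

\bibitem{ZQL} Z.~Zhang, B.~Qian, and W.~Liu. Optimal weighted Poincar\'e and log-Sobolev inequalities for Cauchy measures. arXiv:1010.5043, 2010.

\end{thebibliography}

\end{document}
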